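# An exact density functional for strongly asymmetric Bose–Bose droplets

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the density functional of a self-bound Bose–Bose mixture from its three-dimensional many-body Hamiltonian, in the limit $a_{22}/a_{11}\to0$. The ratio $|g_{12}|/\sqrt{g_{11}g_{22}}$ may take any fixed value, so the result includes all orders beyond the Lee–Huang–Yang term and allows one component to be dense. The only input is the equation of state of a one-component Bose fluid. We prove an error bound that is uniform in the atom number. From it we obtain the equation of state, the binding energy and the surface tension. We also determine the critical atom number, below which no cluster of the mixture binds.

## 1. Introduction

A liquid needs an attraction that draws its atoms together and a stiffer repulsion that stops the compression. In a mixture of two Bose gases both can be tuned. Mean-field (MF) theory predicts collapse when $g_{12}<-\sqrt{g_{11}g_{22}}$. Petrov [1] showed that the Lee–Huang–Yang (LHY) energy halts this collapse, and the resulting droplets have been observed [2].

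MF+LHY theory is an expansion around the collapse threshold. Cikojević [3] used diffusion Monte Carlo (DMC) to find how it fails as the attraction grows. He fitted the bulk energies to a power law and added a von Weizsäcker gradient term. This functional was then used to compute profiles, surface tensions, critical atom numbers and excitation frequencies. Its local form is an assumption, and its parameters come from simulations of the mixture.

Other approaches beyond LHY theory use the hypernetted-chain method [4], bosonic pairing [5], corrected sound velocities [6], finite-range loop terms [7], or a truncated two-loop effective action [8]. These are approximations without error bounds. The rigorous energy asymptotics of Ref. [9] concern dilute mixtures with repulsive forces.

In this work we treat the mixture without expanding around the threshold. The small parameter is $a_{22}/a_{11}$. Let $e(n)$ be the exact energy density of pure component 1, and $p(\mu)$ its pressure at chemical potential $\mu$. We prove that the ground-state energy of $N$ atoms, at the optimal composition, is asymptotically the minimum of

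$$
\int\Big[\frac{\hbar^2}{2m_2}|\nabla\psi|^2+\frac{g_{22}}2|\psi|^4-p\big(|g_{12}||\psi|^2\big)\Big],\qquad \int|\psi|^2\le N. \tag{1}
$$

The energy per atom of the saturated liquid is then

$$
\frac EN\simeq-\max_n\Big[|g_{12}|\,n-\sqrt{2g_{22}\,e(n)}\Big]. \tag{2}
$$

A single one-component equation of state therefore describes the mixture at every coupling. To our knowledge, no functional for a three-dimensional Bose–Bose droplet has been derived before in a regime where a component is not dilute.

The mechanism is the attraction induced by a compressible medium, which is familiar from helium and Bose–Fermi mixtures [10]. Functionals that couple a condensate to a second fluid in the local density approximation have been postulated for Bose–Fermi droplets [11]. The bulk result resembles the van der Waals limit of Lebowitz, Penrose and Lieb [12], although all our potentials have short range. Rigorous local density approximations for one-component systems appear in Ref. [13].

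The paper is organized as follows. Section 2 gives the model and two auxiliary estimates, and Sec. 3 derives the functional. Sections 4–6 treat the equation of state, the critical atom number and the surface tension. Section 7 discusses the scope of the results. The auxiliary estimates are proved in the appendices.

## 2. Hamiltonian and the methods

Lengths are measured in units of $a_{11}$ and energies in units of $\hbar^2/(2m_1a_{11}^2)$. The mass ratio $z=m_1/m_2$ is fixed and arbitrary. There are $N_1$ atoms of type 1 at $y=(y_j)$ and $N_2$ atoms of type 2 at $(x_i)$. With $\lambda=\sqrt{a_{22}/a_{11}}$, the Hamiltonian is

$$
H=H_1+H_2+\sum_iW_y(x_i),\qquad W_y(x)=\lambda\sum_jw(x-y_j), \tag{3}
$$

$$
H_1=-\sum_j\Delta_{y_j}+\sum_{j<j'}v_1(y_j-y_{j'}),\qquad
H_2=z\Big[-\sum_i\Delta_{x_i}+\sum_{i<i'}\lambda^{-4}v_2\Big(\frac{x_i-x_{i'}}{\lambda^2}\Big)\Big].
$$

The potentials $v_1,v_2,w$ are fixed, radial and of finite range. We assume the following.

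- The potentials $v_1$ and $v_2$ are nonnegative and have unit scattering length. A hard core is allowed in $v_2$.
- The potential $v_1$ is nonincreasing, has a hard core of diameter $d>0$, and is bounded outside the core.
- The potential $w$ is bounded, and $\gamma=-\int w>0$.

The hard-core square-well model of Chapter 6 of Ref. [3] has this form. The coupling constants are

$$
g_{11}=8\pi,\qquad g_{22}=g\lambda^2\ \text{ with }\ g=8\pi z,\qquad g_{12}=-\gamma\lambda+O(\lambda^2).
$$

Thus $|g_{12}|/\sqrt{g_{11}g_{22}}$ tends to $\kappa=\gamma/\sqrt{8\pi g}$, on which we place no restriction.

Throughout, $\lambda$ is sufficiently small and $\eta=\lambda^{1/6}$. Positive constants $C,c$ may depend on the potentials and on $z$, but not on $\lambda$ or the atom numbers. The hard core implies $|W_y|\le C\lambda$ for every allowed configuration $y$.

Let $E(N_1,N_2)=\inf\operatorname{spec}H$ in $\mathbb R^3$, and let

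$$
E(N)=\min_{N_1+N_2=N}E(N_1,N_2).
$$

These energies are nonpositive and nonincreasing in the atom numbers, because extra atoms can be placed far away. Trial functions need not be symmetric: replacing $\Psi$ by the square root of the symmetrized $|\Psi|^2$ does not raise the energy.

### 2.1 The dense component

Let $E_{\rm Neu}(k,L)$ and $E_{\rm Dir}(k,L)$ be the Neumann and Dirichlet ground-state energies of $H_1$ for $k$ atoms in a cube of side $L$. Let $n_{\rm cp}$ be the close-packing density. For $k/L^3\to n<n_{\rm cp}$, the limit $e(n)=\lim E_{\rm Dir}/L^3$ exists and is convex [14]. We define $e(n_{\rm cp})$ as the limit from below and put $e=\infty$ at higher densities. The pressure is $p(\mu)=\max_n[\mu n-e(n)]$.

Take any family of disjoint cubes $Q$ of side $L$, holding $k_Q(y)$ atoms. Discarding all energy other than that inside the individual cubes gives the operator inequality

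$$
H_1\ge\sum_QE_{\rm Neu}(k_Q(y),L). \tag{4}
$$

Fix a length $r$ larger than the range of $v_1$.

**Lemma 1.**

(a) For all $k$ and $L$, $E_{\rm Neu}(k,L)\ge c\,k(k-1)/L^3$. In particular, $e(n)\ge cn^2$.

(b) For large $L$ and all $k$, $E_{\rm Neu}(k,L)\ge L^3e\big((k/L^3-CL^{-1/2})_+\big)$.

(c) For large $L$ and every $n$ with $e(n)<\infty$, there is an integer $k\ge0$ such that

$$
n-CL^{-1/2}\le k/L^3\le n,\qquad E_{\rm Dir}(k,L-r)\le L^3e(n).
$$

The proof is in Appendix A. It makes no assumption about the phase of component 1.

### 2.2 The weakly interacting component

Let $E_2(N,W)$ be the ground-state energy of $H_2+\sum_iW(x_i)$ for $N$ atoms. The corresponding Gross–Pitaevskii functional is

$$
\mathcal G_W[\varphi]=\int\Big[z|\nabla\varphi|^2+W\varphi^2+\frac{g\lambda^2}2\varphi^4\Big].
$$

**Lemma 2.** Fix $K$ and suppose $|W|\le K\lambda$. The constants below may depend on $K$.

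(a) We have
$$E_2(N,W)\ge\inf\mathcal G_W-C\eta\lambda N$$
in two settings. The first is a torus of side $L\ge1$ with $N/L^3\le K/\lambda$, where the infimum is over $\int\varphi^2=N$. The second is $\mathbb R^3$ with $W$ of compact support, where it is over $\int\varphi^2\le N$.

(b) Let $\varphi\in H^1(\mathbb R^3)$ be real, with $\int\varphi^2=N$ and $\varphi^2\le K/\lambda$. Some $N$-atom state, with all atoms in the support of $\varphi$, has energy at most
$$\mathcal G_W[\varphi]+C\eta\big(\|\nabla\varphi\|_2^2+\lambda N\big).$$

The proof is in Appendix B. It adapts the method of Lieb, Seiringer and Yngvason [16] so that the bounds are uniform in $W$ and in the volume.

## 3. The density functional

Define

$$
\mathcal E[\rho,\varphi]=\int\Big[z|\nabla\varphi|^2+e(\rho)+\frac{g\lambda^2}2\varphi^4-\gamma\lambda\rho\varphi^2\Big]. \tag{5}
$$

Let $E_{\rm DF}(N_1,N_2)$ be its infimum over $\rho\ge0$ and $\varphi\in H^1$, with $\int\rho\le N_1$ and $\int\varphi^2\le N_2$.

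The substitution $\rho(x)=n(\sqrt\lambda x)$, $\varphi(x)=\lambda^{-1/2}u(\sqrt\lambda x)$ removes $\lambda$. It gives $\int\varphi^2=\lambda^{-5/2}\int u^2$ and $\mathcal E=\lambda^{-3/2}\mathcal F[n,u]$, where

$$
\mathcal F[n,u]=\int\big[z|\nabla u|^2+\Phi(n,u^2)\big],\qquad \Phi(n,\nu)=e(n)+\frac g2\nu^2-\gamma n\nu .
$$

Minimizing over $n$ leads to the scaled form of Eq. (1):

$$
f(\nu)=\min_n\Phi(n,\nu)=\frac g2\nu^2-p(\gamma\nu),\qquad
F(M)=\inf_{\int u^2\le M}\int\big[z|\nabla u|^2+f(u^2)\big]. \tag{6}
$$

We write $T$ for the gradient part and $U$ for the local part of these functionals. A dilation by a factor $s$ multiplies $T$ by $s$, and both $U$ and $\int u^2$ by $s^3$.

**Theorem 1.** For all atom numbers,

$$
|E(N_1,N_2)-E_{\rm DF}(N_1,N_2)|\le C\lambda^{7/6}N_2, \tag{7}
$$

$$
\big|E(N)-\lambda^{-3/2}F(\lambda^{5/2}N)\big|\le C\lambda^{7/6}N. \tag{8}
$$

The binding energy of a large droplet is of order $\lambda N$, so the relative error is $O(\lambda^{1/6})$.

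*Proof.* **Coarse graining.** Divide space into cubes $Q$ of side $\ell=\lambda^{-1/3}$. This choice gives $\ell^{-1/2}=\ell\sqrt\lambda=\eta$. Let $Q^*$ be the concentric cube of side $3\ell$. Let $A_Q$ be the mean of $\varphi^2$ on $Q$, and put $n_y=k_Q(y)/\ell^3$ on $Q$.

The sum $\sum_{y_j\in Q}|w(x-y_j)|$ is bounded by a constant and is supported in $Q^*$. The Poincaré inequality in $L^1$ therefore gives

$$
\begin{aligned}
\Big|\int(W_y+\gamma\lambda n_y)\varphi^2\Big|
&=\lambda\Big|\sum_Q\sum_{y_j\in Q}\int w(x-y_j)\big(\varphi(x)^2-A_Q\big)dx\Big|\\
&\le C\lambda\ell\int|\nabla(\varphi^2)|
\le C\eta\big(\|\nabla\varphi\|_2^2+\lambda\|\varphi\|_2^2\big).
\end{aligned} \tag{9}
$$

Now let $0\le\rho\le n_{\rm cp}$, and let $\bar\rho$ be its average on each cube. Then $\int_Q(\rho-\bar\rho)\varphi^2=\int_Q\rho(\varphi^2-A_Q)$. Hence $\lambda|\int(\rho-\bar\rho)\varphi^2|$ obeys the same bound.

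**Lower bound.** Fix an allowed $y$ and put $\rho_y=(n_y-C\eta)_+$, so that $\int\rho_y\le N_1$. By Lemma 1(b),

$$
\sum_QE_{\rm Neu}(k_Q,\ell)\ge\int e(\rho_y). \tag{10}
$$

Choose a near-minimizer $\varphi_y$ of $\mathcal G_{W_y}$ with $\int\varphi_y^2\le N_2$ and nonpositive energy. It satisfies $\|\nabla\varphi_y\|_2^2\le C\lambda N_2$. Lemma 2(a), Eq. (9) and $|n_y-\rho_y|\le C\eta$ give

$$
E_2(N_2,W_y)\ge\mathcal E[\rho_y,\varphi_y]-\int e(\rho_y)-C\eta\lambda N_2. \tag{11}
$$

By Eq. (4), $H$ is bounded below by the sum of the left sides of Eqs. (10) and (11), regarded as a function of $y$. This proves the lower bound in Eq. (7).

**Upper bound.** Take an admissible pair with $\mathcal E[\rho,\varphi]\le0$ and $\varphi\ge0$. Then $\|\nabla\varphi\|_2^2\le C\lambda N_2$. Truncating $\varphi^2$ at $\gamma n_{\rm cp}/(g\lambda)$ does not raise the energy. Adding a very wide, low bump to $\varphi^2$ then makes $\int\varphi^2=N_2$ at an arbitrarily small cost.

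Apply Lemma 1(c) to the mean density $\bar\rho$ in each cube. Let $\Psi_1$ be the product of the resulting Dirichlet ground states, placed in concentric cubes of side $\ell-r$. Different cubes do not interact. This state has at most $\int\rho$ atoms, and Jensen's inequality gives $\langle H_1\rangle\le\int e(\rho)$.

Let $W$ be the average of $W_y$ in $\Psi_1$. On the support of $\Psi_1$ we have $|n_y-\bar\rho|\le C\eta$. The two coarse-graining bounds then imply

$$
\int W\varphi^2\le-\gamma\lambda\int\rho\varphi^2+C\eta\lambda N_2 .
$$

The product of $\Psi_1$ with the state of Lemma 2(b) thus has energy at most $\mathcal E[\rho,\varphi]+C\eta\lambda N_2$. Unused atoms of type 1 are placed far away. This proves Eq. (7).

**Optimal composition.** The lower bound in Eq. (8) follows directly from Eq. (7). For the upper bound, note that the minimizing $n$ in Eq. (6) obeys $cn^2\le e(n)\le\gamma\nu n$. The optimal $\rho$ therefore has $\int\rho\le C_1\lambda N_2$.

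We may thus use the trial state above with $N_2=N-\lfloor C_1\lambda N\rfloor$. Since $-U\le\gamma n_{\rm cp}M$, a dilation shows that $F(M')\le F(M)+C(M-M')$ for $M'\le M$. Replacing $N_2$ by $N$ costs only $O(\lambda^2N)$. ∎

## 4. Equation of state and density saturation

Let $e_\lambda(\rho_1,\rho_2)$ be the thermodynamic energy density of the mixture, with Dirichlet boundary conditions. It exists and is convex because the interaction is stable and has finite range [14]. Let $\Phi^{**}$ be the convex envelope of $\Phi$ on $n,\nu\ge0$.

**Theorem 2.** Uniformly on compact subsets of $0<n<n_{\rm cp}$, $\nu>0$,

$$
e_\lambda(n,\nu/\lambda)=\Phi^{**}(n,\nu)+O(\lambda^{1/6}). \tag{12}
$$

In free space,

$$
\lim_{N\to\infty}\frac{E(N)}N=\lambda\mu_0+O(\lambda^{7/6}),\qquad
\mu_0=\min_n\Big[\sqrt{2g\,e(n)}-\gamma n\Big]. \tag{13}
$$

*Proof.* For the lower bound in Eq. (12), embed the box in a slightly larger torus whose side is a multiple of $\ell$. Equations (10) and (11) hold there, with $\varphi_y$ the minimizer at $\int\varphi_y^2=N_2$. Comparison with a constant function supplies the bound $\|\nabla\varphi_y\|_2^2\le C\lambda N_2$.

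Drop the gradient term and apply Jensen's inequality to $\Phi^{**}$. In the thermodynamic limit, the mean of $\rho_y$ differs from $n$ by $O(\eta)$. Since $\Phi^{**}$ is locally Lipschitz, the lower bound follows.

For the upper bound, put component 1 in the Dirichlet ground state of a slightly smaller box. Use Lemma 2(b) with $\varphi$ constant on that box and on its neighborhood within the range of $w$. The gradient energy is a surface term. Hence $e_\lambda(n,\nu/\lambda)\le\Phi(n,\nu)+C\eta$, uniformly for $n<n_{\rm cp}$ and bounded $\nu$.

Convexity of $e_\lambda$ extends this bound to convex combinations of points $(n_i,\nu_i)$. Only bounded $\nu_i$ are needed. Indeed, optimizing them at fixed weights, fixed $n_i$ and fixed mean $\nu$ gives $\nu_i=(\mu+\gamma n_i)_+/g$ for a common $\mu$. Thus $\nu_i\le\nu+\gamma n_{\rm cp}/g$, and Eq. (12) follows.

The limit in Eq. (13) exists by subadditivity. We have $F(M)\ge M\inf_\nu f(\nu)/\nu$, and large flat drops attain this bound to leading order. Finally,

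$$
\inf_{\nu>0}\frac{f(\nu)}\nu=\inf_n\inf_{\nu>0}\Big[\frac{e(n)}\nu+\frac{g\nu}2-\gamma n\Big]=\mu_0 .
$$

Equation (8) completes the proof. ∎

The limiting theory has a self-bound phase exactly when

$$
\kappa>\kappa_c:=\inf_{n>0}\sqrt{\frac{e(n)}{4\pi n^2}} .
$$

Here $0<\kappa_c\le1$, by Lemma 1(a) and the dilute limit $e(n)\sim4\pi n^2$ [15].

For $\kappa>\kappa_c$, let $n_0$ be a minimizer in Eq. (13). The corresponding saturation point of the limiting equation of state is

$$
\rho_1=n_0,\qquad \rho_2=\frac{\nu_0}\lambda,\qquad \nu_0=\sqrt{\frac{2e(n_0)}g}. \tag{14}
$$

The composition parameter $(\rho_2/\rho_1)\sqrt{g_{22}/g_{11}}$ therefore equals $\sqrt{e(n_0)/(4\pi n_0^2)}$. This replaces the mean-field value 1 used for the equilibrium functional in Ref. [3].

**Comparison with MF+LHY theory.** For our potentials it is known [18] that

$$
e(n)=4\pi n^2\Big[1+\frac{128}{15\sqrt\pi}\sqrt n+o(\sqrt n)\Big]\qquad(n\to0).
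$$

Suppose, only for the next formula, that $e(n)>4\pi n^2$ for all $n>0$. Hard-sphere DMC data support this inequality [19], but we do not prove it. Then $\kappa_c=1$, and $n_0\to0$ as $\kappa\downarrow1$. Expanding Eq. (13) gives

$$
n_0\sim\frac{25\pi}{1024}(\kappa-1)^2,\qquad
\mu_0\sim-\sqrt{8\pi g}\,\frac{25\pi}{3072}(\kappa-1)^3. \tag{15}
$$

These are Petrov's values for $a_{22}\ll a_{11}$.

At strong attraction no extra assumption is needed. Equation (13) gives $\mu_0\ge-\gamma n_{\rm cp}$, and $\mu_0/\gamma\to-n_{\rm cp}$ as $\kappa\to\infty$. The binding energy therefore grows linearly in $\kappa$, whereas MF+LHY theory predicts cubic growth.

For hard spheres $n_{\rm cp}=\sqrt2$ [20], and the MF+LHY energy in Eq. (15) lies below the exact lower bound for every $\kappa\ge9$. The total beyond-LHY correction is then provably repulsive. This is the sign found by DMC for short-range potentials in Ref. [3].

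## 5. Critical atom number

Let $N_c$ be the smallest $N$ with $E(N)<0$, and let $M_c=\inf\{M:F(M)<0\}$. Optimizing over dilations in Eq. (6) gives

$$
M_c=\inf_{u:\,U[u]<0}\Big(\int u^2\Big)\Big(\frac{T[u]}{|U[u]|}\Big)^{3/2}. \tag{16}
$$

Theorem 1 alone would allow weakly bound clusters far below $\lambda^{-5/2}M_c$, with energies smaller than its error term. The next estimate, proved in Appendix C, excludes them.

**Lemma 3.** Fix $K$ and let $N_1\le K\lambda^{-5/2}$. There is a function $D(y)\ge0$ such that $H_1\ge D(y)$ and, for every allowed $y$,

$$
-z\Delta+W_y\ge-C\lambda^4D(y)^2 .
$$

**Theorem 3.** If $\kappa>\kappa_c$, then $0<M_c<\infty$ and

$$
N_c=\lambda^{-5/2}\big[M_c+O(\lambda^{1/12})\big]. \tag{17}
$$

*Proof.* Since $\mu_0<0$, $M_c$ is finite. From $e(n)\ge cn^2$ and $n\le n_{\rm cp}$ we have

$$
\Phi(n,\nu)-\tfrac12e(n)\ge-C\min(\nu^2,\nu)\ge-C\nu^{5/3}. \tag{18}
$$

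For $\int u^2\le M$, the Gagliardo–Nirenberg inequalities read

$$
\int|u|^{10/3}\le CM^{2/3}T,\qquad \int u^4\le CM^{1/2}T^{3/2}. \tag{19}
$$

The first inequality shows that $M_c>0$. The second shows that $T\ge c$ for every negative-energy $u$ with $\int u^2\le2M_c$.

**Binding above $M_c$.** Take a negative-energy $u$ whose mass $M'=\int u^2$ is close to $M_c$. Dilate it by $s=(M/M')^{1/3}\ge1$. Its energy is then less than

$$
(s-s^3)T\le-\tfrac23(s^3-1)T.
$$

Hence $F(M)\le-c(M-M_c)$ for $M\ge M_c$. By Eq. (8), $\lambda^{5/2}N_c\le M_c+C\eta$.

**No binding below $M_c$.** Suppose $\lambda^{5/2}N\le(1-\varepsilon)M_c$, with $0<\varepsilon<1$. Consider any pair $(n,u)$ with $\int u^2\le(1-\varepsilon)M_c$. Its dilation by $s=(1-\varepsilon)^{-1/3}$ has mass at most $M_c$, and so has nonnegative energy. It follows that

$$
\mathcal F[n,u]\ge(1-s^{-2})T\ge\tfrac23\varepsilon T .
$$

Equations (18) and (19) also give $\mathcal F\ge\frac12\int e(n)-CT$. Combining the two bounds,

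$$
\mathcal F[n,u]\ge t\int e(n),\qquad t=c\varepsilon\le\tfrac12 . \tag{20}
$$

Now take any composition $N_1+N_2=N$. Apply Lemma 3 to $tH_1$ and Eq. (4) to $(1-t)H_1$. This gives $H\ge tD(y)+R(y)$, where

$$
R(y)=(1-t)\sum_QE_{\rm Neu}(k_Q,\ell)+E_2(N_2,W_y).
$$

Equations (10), (11) and (20) imply $R\ge-C\eta\lambda^{-3/2}$. Lemma 3 and $v_2\ge0$ give a second bound,

$$
R\ge-CN_2\lambda^4D^2\ge-C\lambda^{3/2}D^2.
$$

The minimum of two nonnegative numbers is at most their geometric mean. Therefore $R\ge-C\sqrt\eta\,D$, and

$$
H\ge(c\varepsilon-C\sqrt\eta\,)D(y).
$$

This is nonnegative once $\varepsilon\ge C'\lambda^{1/12}$. ∎

## 6. Surface tension

Assume that $\kappa>\kappa_c$ and that the minimizer $n_0$ in Eq. (13) is unique. Uniqueness can fail only for countably many $\gamma$, since $\mu_0$ is concave in $\gamma$ and every $-n_0$ is a supporting slope. Under this assumption, $\nu_0$ is the unique minimizer of $f(\nu)/\nu$. Define

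$$
\sigma=\int_0^{\nu_0}\sqrt{z\big[f(\nu)/\nu-\mu_0\big]}\,d\nu . \tag{21}
$$

This is the quadrature used in Ref. [3], with the fitted energy replaced by Eq. (6).

**Theorem 4.** With $M=\lambda^{5/2}N$,

$$
\frac{E(N)}{\lambda N}=\mu_0+(36\pi)^{1/3}\frac{\sigma}{\nu_0^{2/3}}M^{-1/3}+o(M^{-1/3})+O(\lambda^{1/6}). \tag{22}
$$

The first remainder depends only on $M$ and refers to $M\to\infty$. The second is uniform in $M$.

The surface term is thus resolved for $1\ll M\ll\lambda^{-1/2}$. In the units of Sec. 2, the surface tension is $\sigma/\sqrt\lambda$.

*Proof.* By Theorem 1 it suffices to expand $F$. We use the Modica–Mortola argument [21]. Put $u_0=\sqrt{\nu_0}$ and $V(u)=f(u^2)-\mu_0u^2\ge0$. Then $\sigma=2\int_0^{u_0}\sqrt{zV}\,du$.

There are one-dimensional profiles of finite width, going from $u_0$ to $0$, for which $\int[zu'^2+V(u)]$ is arbitrarily close to $\sigma$. To construct them, solve $\sqrt z\,u'=-\sqrt{V(u)+\epsilon}$ with $\epsilon$ small. Placing such a profile on the surface of a ball of total mass $M$ gives the upper bound.

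For the lower bound, take a near-minimizer $u\ge0$. It satisfies

$$
|\mu_0|\Big(M-\int u^2\Big)+\int\big[z|\nabla u|^2+V(u)\big]\le CM^{2/3}.
$$

The left side is its energy minus $\mu_0M$. For $|u-u_0|>\epsilon$ we have $V(u)\ge c_\epsilon u^2$, because $f(\nu)/\nu$ tends to $0$ at the origin and to $\infty$ at infinity. Hence, for $0<t<u_0-\epsilon$,

$$
|\{u>t\}|\ge\frac{M-C_\epsilon M^{2/3}}{(u_0+\epsilon)^2}.
$$

The coarea formula and the isoperimetric inequality give

$$
\int\big[z|\nabla u|^2+V(u)\big]\ge2\int\sqrt{zV(u)}\,|\nabla u|
\ge2(36\pi)^{1/3}\int_0^{u_0-\epsilon}\sqrt{zV(t)}\,|\{u>t\}|^{2/3}dt .
$$

Let $M\to\infty$ and then $\epsilon\to0$. ∎

## 7. Summary and discussion

For $a_{22}\ll a_{11}$, a local equation of state plus a von Weizsäcker term gives the droplet energy asymptotically exactly, at every fixed coupling ratio. The local term is Eq. (6), and it needs no simulation of the mixture. The limit also answers the question of universality in this regime. The 12 and 22 potentials enter only through their scattering lengths, while the 11 potential enters through the whole function $e(n)$.

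The results have the following limitations.

- They hold to leading order in $a_{22}/a_{11}$. They do not cover the symmetric and $^{39}$K mixtures simulated in Ref. [3].
- The constants have not been evaluated, and the error exponents are probably not optimal.
- At finite density, numerical values of $e(n)$ must come from one-component calculations such as those of Ref. [19].
- The theorems concern ground-state energies. They do not establish the time-dependent functional used for excitation frequencies.

## Appendix A. Derivation of the finite-size bounds

**Lemma 1(a).** This is a local exclusion bound of the kind used in Ref. [17]. Consider two atoms first. If $L<d/\sqrt3$, the energy is infinite.

Otherwise, fix the second atom. As a function of the first atom, the wave function $\psi$ vanishes on a set of volume at least $c$. The inequality $\|\psi-\bar\psi\|_6\le C\|\nabla\psi\|_2$ then bounds its mean by $|\bar\psi|\le C\|\nabla\psi\|_2$. With the Poincaré inequality, this gives $\|\psi\|_2^2\le CL^3\|\nabla\psi\|_2^2$. Hence $E_{\rm Neu}(2,L)\ge c/L^3$.

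Grouping atoms into pairs gives $E_{\rm Neu}(k,L)\ge c(k-1)/L^3$. For $k\ge2$, divide the cube into $q^3$ subcubes with $q=\lfloor(k/2)^{1/3}\rfloor$. Equation (4) gives

$$
E_{\rm Neu}(k,L)\ge c(k-q^3)q^3/L^3\ge c'k^2/L^3.
$$

**Two auxiliary inequalities.** Convexity, $e(0)=0$ and part (a) give, for $0<\delta\le n$,

$$
e(n-\delta)\le(1-\delta/n)e(n)\le e(n)-c\delta n. \tag{A1}
$$

The second inequality compares boundary conditions (see also Ref. [14]). For $0<b\le L/2$,

$$
E_{\rm Dir}(k,L+2b)\le E_{\rm Neu}(k,L)+C_0k/b^2. \tag{A2}
$$

To prove it, let $\tau$ fold $[-b,L+b]$ onto $[0,L]$ by reflection at the endpoints. Set $\chi(t)=\sin[\pi(t+b)/4b]$ for $|t|\le b$. Define $\chi$ symmetrically near $L$, and put $\chi=1$ in between. Compose a Neumann wave function with $\tau$, and multiply it by $\chi$, in each Cartesian coordinate.

Since $\chi(t)^2+\chi(-t)^2=1$ for $|t|\le b$, the norm is unchanged and the kinetic cross terms cancel between mirror points. The remaining kinetic cost is at most $(\pi/4b)^2$ per coordinate. Folding does not increase distances and $v_1$ is nonincreasing, so the potential energy does not increase. This proves Eq. (A2).

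In what follows, $b=L^{1/4}$ and $\delta=C_0/(cb^2)$, with $c$ from Eq. (A1).

**Lemma 1(b).** Suppose $E_{\rm Neu}(k,L)$ is finite, and put $L'=L+2b+r$. Tile space with noninteracting Dirichlet cubes of side $L+2b$ at spacing $L'$. Equation (A2) gives

$$
L'^3e(k/L'^3)\le E_{\rm Neu}(k,L)+c\delta k .
$$

By Eq. (A1) and $E_{\rm Neu}\ge0$, we obtain $E_{\rm Neu}(k,L)\ge L'^3e\big((k/L'^3-\delta)_+\big)$. The density $k/L^3$ is bounded, so $k/L'^3-\delta\ge k/L^3-CL^{-1/2}$. Since $e$ is nondecreasing, (b) follows.

**Lemma 1(c).** If $n\le\delta$, take $k=0$. Otherwise put

$$
n'=n-\delta,\qquad q=\lfloor L^{1/4}\rfloor,\qquad L_1=L/q-2b-r.
$$

Apply Eq. (4) to a large box divided into cubes of side $L_1$. It shows that the convex envelope of $k\mapsto E_{\rm Neu}(k,L_1)$, evaluated at $n'L_1^3$, is at most $L_1^3e(n')$. Hence there are integers $k_\pm\le CL_1^3$ and weights $\theta_\pm\ge0$, summing to one, such that

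$$
\sum_\pm\theta_\pm k_\pm=n'L_1^3,\qquad \sum_\pm\theta_\pm E_{\rm Neu}(k_\pm,L_1)\le L_1^3e(n').
$$

A cube of side $L-r$ holds $q^3$ cubes of side $L_1+2b$, separated by gaps $r$. Fill $\lfloor\theta_\pm q^3\rfloor$ of them with $k_\pm$ atoms. By Eqs. (A2) and (A1), the energy is at most

$$
q^3L_1^3\big[e(n')+c\delta n'\big]\le L^3e(n).
$$

The total atom number, divided by $L^3$, lies between $n'(qL_1/L)^3-Cq^{-3}$ and $n$. The lower value is at least $n-CL^{-1/2}$. ∎

## Appendix B. Derivation of the Gross–Pitaevskii bounds

After dividing by $z$, we may take $z=1$. Write $a=\lambda^2$ and $v=\lambda^{-4}v_2(\cdot/\lambda^2)$.

We use the finite-box theorem of Lieb and Yngvason [15]. Consider $k$ atoms in a Neumann cube of side $s$, and put $Y=4\pi ka^3/(3s^3)$. Their ground-state energy is at least

$$
\frac{4\pi ak^2}{s^3}\big(1-CY^{1/17}\big),\qquad\text{provided } Y<c\ \text{ and }\ s/a>C'Y^{-6/17}. \tag{B1}
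$$

By scaling, the constants depend only on $v_2$.

**Lemma 2(a) on the torus.** Let $\varphi>0$ minimize $\mathcal G_W$. It satisfies

$$
-\Delta\varphi+W\varphi+8\pi a\varphi^3=\mu\varphi,\qquad \mathcal G_W[\varphi]=\mu N-4\pi a\int\varphi^4 .
$$

Comparison with a constant function gives $\mathcal G_W[\varphi]\le C\lambda N$. Therefore $a\int\varphi^4\le C\lambda N$ and $|\mu|\le C\lambda$. The maximum principle gives $8\pi a\varphi^2\le\mu+K\lambda$, and so $|\Delta\varphi|\le C\lambda\varphi$.

Apply Harnack's inequality and the interior gradient estimate [22] to the periodic extension, on balls of radius $\lambda^{-1/2}$. We obtain

$$
\varphi^2\le C/\lambda,\qquad |\nabla\varphi|\le C\sqrt\lambda\,\varphi. \tag{B2}
$$

Write a normalized state as $\Psi=G\prod_i\varphi(x_i)$. Its energy is

$$
\mu N+\int\prod_i\varphi(x_i)^2\Big[\sum_i|\nabla_iG|^2+\sum_{i<j}v(x_i-x_j)|G|^2-8\pi a\sum_i\varphi(x_i)^2|G|^2\Big].
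$$

Divide the torus into cubes $Q$ of side $s\in[\eta,2\eta]$, and put $\varphi_Q=\max_Q\varphi$. Let $\epsilon_Q(k)$ be the Neumann ground-state energy of the first two terms in the bracket, for $k$ atoms in $Q$ and with weight $\prod\varphi^2$. Discarding interactions between cubes gives

$$
E_2\ge\mu N+\min_{\sum k_Q=N}\sum_Q\big[\epsilon_Q(k_Q)-8\pi a\varphi_Q^2k_Q\big]. \tag{B3}
$$

Set $k_*=\lceil K_1s^3/\lambda\rceil$, with $K_1$ fixed below. Suppose first that $k\le k_*$. By Eq. (B2), the weight varies over $Q^k$ by a factor of at most $\exp(Ck_*s\sqrt\lambda)\le1+C\eta$. Also $Y\le C\lambda^5$.

The last condition in Eq. (B1) holds for $k>k_0=C(s/a)^{1/6}$. For smaller $k$ we use $\epsilon_Q\ge0$, together with $ak_0/s^3\le C\lambda^{43/36}\le C\eta\lambda$. Thus

$$
\epsilon_Q(k)\ge4\pi ak^2/s^3-C\eta\lambda k\qquad(k\le k_*).
$$

Since $v\ge0$ and the weight is a product, $\epsilon_Q$ is superadditive. For $k>k_*$ this gives

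$$
\epsilon_Q(k)\ge\frac k{2k_*}\epsilon_Q(k_*)\ge\pi K_1\lambda k .
$$

By Eq. (B2), we can choose $K_1$ so that the last expression exceeds $8\pi a\varphi_Q^2k$. Completing the square when $k\le k_*$, we find for all $k$

$$
\epsilon_Q(k)-8\pi a\varphi_Q^2k\ge-4\pi as^3\varphi_Q^4-C\eta\lambda k .
$$

Equation (B2) also gives $\sum_Qs^3\varphi_Q^4\le(1+C\eta)\int\varphi^4$. Inserting these bounds into Eq. (B3) proves the claim.

**Lemma 2(a) in $\mathbb R^3$.** Every compactly supported trial state fits in all sufficiently large tori. Multiply the torus minimizer by a cutoff that equals one on the support of $W$, vanishes near the boundary of the periodic cell, and has gradient $O(1/L)$. The result is admissible in $\mathbb R^3$, and at fixed $N$ its energy is higher by at most $O(1/L)$. Let $L\to\infty$.

**Lemma 2(b).** Let $h$ be the zero-energy scattering solution of $v$, normalized to one at radius 1 and continued by one outside. It is nondecreasing and satisfies $(1-a/|x|)_+\le h\le1$. Consequently,

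$$
\int\big(|\nabla h|^2+\tfrac12vh^2\big)=\frac{4\pi a}{1-a},\qquad \int(1-h^2)\le Ca,\qquad \int|\nabla h|\le Ca .
$$

Use the Jastrow state $\prod_i\varphi(x_i)\prod_{i<j}h(x_i-x_j)$. Let $Z_k$ be its squared norm for $k\le N$ atoms, with $\varphi$ replaced by $\varphi/\sqrt N$. Integrating over one atom gives

$$
Z_k\ge\Big[1-\|\varphi\|_\infty^2\int(1-h^2)\Big]Z_{k-1}\ge(1-C\lambda)Z_{k-1}.
$$

For $k\le3$, the $k$-body densities are therefore at most $(1+C\lambda)\prod\varphi^2\prod h^2$, where the products run over those $k$ atoms. The one-body density has integral $N$, so it differs from $\varphi^2$ by at most $C\lambda N$ in $L^1$.

The terms in the energy are bounded as follows.

| Term | Upper bound |
|---|---|
| External potential | $\int W\varphi^2+C\lambda^2N$ |
| Gradients of $\varphi$ | $(1+C\lambda)\lVert\nabla\varphi\rVert_2^2$ |
| Pair terms, by Young's inequality | $(1+C\lambda)\,4\pi a\int\varphi^4$ |
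| Cross terms $\nabla\varphi\cdot\nabla h$ | $C\lambda\sqrt N\,\lVert\nabla\varphi\rVert_2$ |
| Three-body terms | $CN\big(\lVert\varphi\rVert_\infty^2\lVert\nabla h\rVert_1\big)^2\le C\lambda^2N$ |

Their sum is at most $\mathcal G_W[\varphi]+C\sqrt\lambda\,(\|\nabla\varphi\|_2^2+\lambda N)$. ∎

## Appendix C. Derivation of the bound on shallow states

For a partition into cubes of side $L$, let $k_Q^*$ count the atoms of type 1 in the tripled cube $Q^*$. Put

$$
D_L=L^{-3}\sum_Qk_Q^*(k_Q^*-1).
$$

The tripled cubes form 27 families of disjoint cubes. Equation (4) and Lemma 1(a) therefore give $H_1\ge cD_L$.

Take two nested partitions, with sides $L_1=c_0\lambda^{-1/2}$ and $L_2\in[\lambda^{-1},2\lambda^{-1}]$. Define $D=\frac c2(D_{L_1}+D_{L_2})$, so that $H_1\ge D$.

Let $B\ge0$, and let $\bar B$ be its average on cubes of side $L$. Splitting $\psi$ into its mean and its fluctuation in each cube gives

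$$
\int B|\psi|^2\le2\int\bar B|\psi|^2+\frac{2L^2}{\pi^2}\|B\|_\infty\|\nabla\psi\|_2^2. \tag{C1}
$$

Apply Eq. (C1) to $B=|W_y|$ at scale $L_1$. Choose $c_0$ so that the coefficient of the gradient term is at most $z/4$. On each cube, $\bar B\le C\lambda k_Q^*/L_1^3$. Split $\bar B=B_1+B'$ according to whether $k_Q^*\ge2$ or $k_Q^*\le1$. Then

$$
\|B_1\|_2^2\le C\lambda^2D,\qquad \|B'\|_\infty\le C\lambda^{5/2}.
$$

Next apply Eq. (C1) to $B'$ at scale $L_2$. The gradient coefficient is $O(\lambda^{1/2})$. On each large cube, the average of $B'$ is at most $C\lambda k_Q^*/L_2^3$. Split this average in the same way, as $B_2+B''$. Then

$$
\|B_2\|_2^2\le C\lambda^2D,\qquad \|B''\|_\infty\le C\lambda^4,\qquad \|B''\|_1\le C\lambda N_1\le C\lambda^{-3/2}.
$$

Interpolation gives $\|B''\|_{3/2}\le C\lambda^{1/3}$. By Sobolev's inequality, $B''$ contributes at most $C\lambda^{1/3}\|\nabla\psi\|_2^2$. For small $\lambda$, we have thus shown

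$$
\int|W_y||\psi|^2\le\frac z2\|\nabla\psi\|_2^2+C\lambda\sqrt D\,\|\psi\|_4^2 .
$$

Finally, $\|\psi\|_4^2\le C\|\psi\|_2^{1/2}\|\nabla\psi\|_2^{3/2}$. Young's inequality bounds the last term by $\frac z2\|\nabla\psi\|_2^2+C\lambda^4D^2\|\psi\|_2^2$. This proves Lemma 3. ∎
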